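\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\boite}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}\textbf{#1}\par\smallskip #2\end{minipage}}\par\medskip}

\title{Dynamic assignment under uncertainty: equilibrium needs noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Users cross a road network whose capacities are random. At each junction they observe something about the traffic, revise their beliefs and select their next arc. What they observe depends on the choices of the others, since a drop of capacity goes unnoticed until it causes a queue. Whether such a dynamic assignment problem has an equilibrium was known only in special cases.

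We prove that an equilibrium exists on every network, for every probability space of scenarios and a general class of arc models, as soon as the private signals of the users have densities that vary continuously with the traffic.

For observations with an additive error we obtain a complete answer: there is always an equilibrium if and only if the law of the error is absolutely continuous. For any other law, there is a network of Vickrey bottlenecks with two scenarios, on which users merely read their watches, and on which the total regret stays bounded away from zero. With exact reports of past travel times, equilibrium already fails with five arcs, one origin, one destination and a constant inflow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamic assignment under uncertainty}
A continuum of users travels on a finite directed graph $G=(V,A)$. The conditions of the day (weather, incidents) are summarized by a \emph{scenario} $\omega$, drawn from a probability space $(\Omega,\mathcal F,P)$. The users do not know $\omega$. They learn about it on their way, from the time they have spent on the road or from traffic reports, and they adapt their routes.

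With a single scenario, this is the classical dynamic assignment problem, for which general existence theorems are available (Zhu and Marcotte \cite{ZM}, Meunier and Wagner \cite{MW}, Han, Friesz and Yao \cite{HFY}, Cominetti, Correa and Larr\'e \cite{CCL}). With several scenarios, routes are replaced by routing policies. This extension was formulated by Gao \cite{Gao}, building on Gao and Chabini \cite{GC}; a static counterpart is due to Unnikrishnan and Waller \cite{UW}. Much less is known about existence. Gehlot and Ukkusuri \cite{GU} obtain a fixed point under an assumption that reduces the search for a policy to one shortest path problem per scenario. Graf, Harks and Markl \cite{GHM} treat users who follow noisy predictions, but the predictors are data of the problem and are not Bayesian inferences from the equilibrium. To our knowledge, the existence question has remained open for users who learn from congestion on a general network.

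\subsubsection{Demand}
The users form a standard Borel space $\Theta$ with a finite measure $U$ of mass $N$. User $\theta$ leaves at time $h(\theta)\geq0$ and has a nonempty set $R(\theta)$ of routes with a common origin, none of them a prefix of another. Both depend measurably on $\theta$, and the departure times have no atom. All routes are taken from a finite set $R$ of walks with at most $n$ arcs. We write $\Pre$ for the set of their prefixes, including the empty one and the routes themselves, and $|p|$ for the number of arcs of $p$. When $p$ is a proper prefix of a route in $R(\theta)$, we say that $p$ is a \emph{stage} of $\theta$, and $A(\theta,p)$ is the set of arcs by which $\theta$ may continue.

\subsubsection{Supply}
Let $\M$ be the set of atomless measures on $\RR_+$ of mass at most $nN$. A \emph{traffic} is a vector $\Y=(Y_a)\in\M^A$, where $Y_a(J)$ is the mass that enters $a$ at a time in $J$. A user who enters $a$ at time $t$ exits at time $H_a(\omega,Y_a,t)$. The \emph{passage times} $t_p=t_p(\theta,\omega,\Y)$ are thus
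\[
t_\emptyset=h(\theta),\qquad t_{pa}=H_a(\omega,Y_a,t_p).
\]
Route $r$ has a cost $c_r(\theta,\omega,\Y)$, for instance the travel time $t_r-h(\theta)$.

\subsubsection{Information}
After following $p$, user $\theta$ receives a private signal in a standard Borel space $S$. Its law is given by a measurable kernel $K_p(\theta,\omega,\Y)$. Signals are independent given the scenario and the traffic; errors common to all users are part of $\omega$. Two kinds of signals will be of special interest.
\begin{itemize}
\item A \emph{reading with error law $\mu$} is a finite list of real quantities, measurable in $(\theta,\omega)$ and continuous in $\Y$, to which independent errors of law $\mu$ are added. The simplest is the \emph{watch}, which shows $t_p$ plus an error.
\item \emph{Perfect online information} consists of the exact time $t_p$ and the exact travel times of all arcs for all entrance times in $[0,(t_p-\delta)^+]$, where $\delta>0$ is a latency. This is the continuous-time form of the notion of \cite{GC}.
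\end{itemize}

A \emph{policy} is a Borel rule $\pi(\cdot\mid\theta,p,s_0,\dots,s_{|p|})$ which gives, at each stage, a probability on $A(\theta,p)$ as a function of the signals received so far. Let $p=a_1\dots a_k$ and $p_i=a_1\dots a_i$. The \emph{plan} $x$ of the policy is defined by
\[
x_p(\theta,s_0,\dots,s_{k-1})=\prod_{i=1}^k\pi(a_i\mid\theta,p_{i-1},s_0,\dots,s_{i-1})
\]
if $p$ is a prefix of a route in $R(\theta)$, and by $x_p=0$ otherwise. The probability that $\theta$ follows $p$ is
\begin{equation}\label{eq:rho}
\rho_p(\theta,\omega,\Y,x)=\int x_p(\theta,s_0,\dots,s_{k-1})\,K_{p_0}(ds_0)\cdots K_{p_{k-1}}(ds_{k-1}),
\end{equation}
with all kernels evaluated at $(\theta,\omega,\Y)$. The users then send into arc $a$ the flow
\begin{equation}\label{eq:Phi}
\Phi_a(\omega,\Y,x)(J)=\sum_{p:\,pa\in\Pre}\int_\Theta\mathbf 1_J\big(t_p(\theta,\omega,\Y)\big)\,\rho_{pa}(\theta,\omega,\Y,x)\,U(d\theta).
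\end{equation}
A traffic $\Y$ is a \emph{loading} of $x$ in scenario $\omega$ if $\Y=\Phi(\omega,\Y,x)$.

\subsubsection{Equilibrium}
If the traffic in scenario $\omega$ is $\Y(\omega)$, the expected cost of a plan $z$ for user $\theta$ is
\[
C(\theta,z)=\int_\Omega\sum_{r\in R(\theta)}\rho_r(\theta,\omega,\Y(\omega),z)\,c_r(\theta,\omega,\Y(\omega))\,P(d\omega).
\]

\boite{Equilibrium}{An \emph{assignment} is a plan $x$ together with a measurable map $\omega\mapsto\Y(\omega)$ such that $\Y(\omega)$ is a loading of $x$ in every scenario $\omega$. It is an \emph{equilibrium} if, for $U$-almost every $\theta$, we have $C(\theta,x)\leq C(\theta,z)$ for all plans $z$.}

The \emph{gap} of an assignment is its total regret $\sup_z\int(C(\theta,x)-C(\theta,z))\,U(d\theta)$. It vanishes at an equilibrium.

\subsection{Main results}
Our assumptions are listed in Subsection \ref{subsec:ass}. The first five are mild conditions of continuity and causality. The sixth asks that the signals have densities that vary continuously with the traffic.

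\begin{theorem}\label{thm:ex}
Under Assumptions \ref{ass:cont}--\ref{ass:dens}, there is an equilibrium.
\end{theorem}

Nothing is assumed about $(\Omega,\mathcal F,P)$, and the equilibrium traffic is a function of the scenario alone.

The sixth assumption cannot be dropped. By a \emph{two-scenario instance} we mean an acyclic network of Vickrey bottlenecks with two equally likely vectors of capacities, on which each user minimizes his expected travel time over all paths to his destination (Subsection \ref{subsec:two}).

\begin{theorem}\label{thm:dich}
For a probability measure $\mu$ on $\RR$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu$ is absolutely continuous with respect to the Lebesgue measure.
\item[(ii)] There is an equilibrium whenever Assumptions \ref{ass:cont}--\ref{ass:lat} hold and the signals are readings with error law $\mu$.
\item[(iii)] There is an equilibrium in every two-scenario instance in which the only signal is a watch with error law $\mu$.
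\end{itemize}
If the singular part of $\mu$ has mass $\sigma>0$, there is an instance as in \textup{(iii)} in which every assignment has gap at least $\sigma/300$.
\end{theorem}

Exact watches are therefore enough to destroy the equilibrium, and a Gaussian error of any size restores it. An error that is merely atomless does not. The lower bound also shows that no algorithm can drive the gap to zero on all instances with exact observations.

Under perfect online information, a single commodity suffices. When all choices are made at the origin, call an assignment an \emph{$\varepsilon$-equilibrium} if almost every user almost surely takes a route whose expected cost, given his signal, is within $\varepsilon$ of the least one. This is the indifference band of \cite{MC}.

\begin{theorem}\label{thm:poi}
There is a two-scenario instance with five arcs, one origin, one destination and a constant inflow on $[0,10]$ which has no $\frac12$-equilibrium under perfect online information, for any latency $\delta\in(0,1]$.
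\end{theorem}

Several ingredients come from earlier work. Loading a network by time slices shorter than any travel time is the method of Xu et al.\ \cite{Xu}. We use it in the measure-theoretic form of Meunier and Wagner \cite{MW}, from whom Assumptions \ref{ass:cont}--\ref{ass:atom} are adapted, and extend it to routes that react to the traffic. Plans are the sequence form of von Stengel \cite{vS}, and the use of densities in Bayesian games follows Milgrom and Weber \cite{MiW}. For mean field games with private Brownian signals, existence is proved by Shmaya and Ziliotto \cite{SZ} for exogenous signals, and by Souganidis, Xu and Zariphopoulou \cite{SXZ} in a stopping problem whose signals depend on the population. Bertucci \cite{Be} discusses the difficulties of exact observation in such games.

That information produced by the equilibrium can prevent its existence is known for markets since Kreps \cite{Kr} and Grossman and Stiglitz \cite{GS}. That information can hurt drivers was shown by Arnott, de Palma and Lindsey \cite{APL}. Our counterexamples combine these two effects.

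\subsection{Organization of the paper}
Section \ref{sec:tools} fixes the topologies and states the fixed point theorem. Section \ref{sec:model} shows that a plan has a unique loading in each scenario, and that this loading is continuous in the plan. Theorem \ref{thm:ex} follows in Section \ref{sec:ex}. Theorems \ref{thm:dich} and \ref{thm:poi} are proved in Section \ref{sec:app}.

\section{Main tools and notations}\label{sec:tools}

\subsection{Sets and topologies}

\subsubsection{Flows}
We give $\M$ the topology of locally uniform convergence of the functions $t\mapsto Y[0,t]$. These functions are monotone and continuous, so a sequence that converges pointwise to an element of $\M$ converges in $\M$. The space $\M$ is separable and metrizable, and its Borel sets are generated by the maps $Y\mapsto Y[0,t]$. We use freely that a real function which is measurable in one variable, and continuous in a second one ranging over a separable metric space, is jointly measurable.

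The restriction of a measure $Y$ to $[0,T]$ is written $Y|_T$, and likewise for vectors of measures.

\subsubsection{Weak-$*$ topology}
Spaces $L^\infty$ carry the weak-$*$ topology. Our spaces $L^1$ are separable, so bounded weak-$*$ closed subsets of $L^\infty$ are compact and metrizable.

\begin{claim}\label{cl:pair}
If $0\leq x^j\leq1$, $x^j\to x$ weakly-$*$ and $F^j\to F$ in $L^1$, then $\int x^jF^j\to\int xF$.
\end{claim}

Indeed, the difference is at most $\|F^j-F\|_1+|\int(x^j-x)F|$.

\subsection{The Fan--Glicksberg theorem}

\begin{theorem}[\cite{Fan,Gl}]\label{thm:fg}
Let $\X$ be a nonempty compact convex subset of a locally convex Hausdorff space. If a correspondence $B$ from $\X$ to itself has a closed graph and nonempty convex values, then $x\in B(x)$ for some $x\in\X$.
\end{theorem}

\section{Model}\label{sec:model}

\subsection{Arcs, costs and signals}\label{subsec:ass}
Fix $\delta>0$. The following conditions are required for all values of the variables.

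\boite{Assumptions}{
\begin{assumption}\label{ass:cont}\textup{[Continuity]}
$H_a(\omega,Y,t)$ is measurable in $\omega$ and continuous in $(Y,t)\in\M\times\RR_+$.
\end{assumption}
\begin{assumption}\label{ass:caus}\textup{[Causality]}
$H_a(\omega,Y,t)=H_a(\omega,Y|_t,t)\geq t+\delta$.
\end{assumption}
\begin{assumption}\label{ass:atom}\textup{[Atomless exits]}
The image of $Y$ under $H_a(\omega,Y,\cdot)$ has no atom.
\end{assumption}
\begin{assumption}\label{ass:cost}\textup{[Costs]}
$c_r(\theta,\omega,\Y)$ is measurable in $(\theta,\omega)$ and continuous in $\Y$, and $|c_r|\leq\bar c(\theta,\omega)$ for some $\bar c\in L^1(U\otimes P)$.
\end{assumption}
\begin{assumption}\label{ass:lat}\textup{[Latency]}
$K_p(\theta,\omega,\Y)=K_p(\theta,\omega,\Y|_T)$ for $T=(t_p(\theta,\omega,\Y)-\delta)^+$.
\end{assumption}
\begin{assumption}\label{ass:dens}\textup{[Densities]}
There is a probability $\lambda$ on $S$ with respect to which $K_p(\theta,\omega,\Y)$ has a jointly measurable density $\ell_p(\theta,\omega,\Y,s)$, and $\Y\mapsto\ell_p(\theta,\omega,\Y,\cdot)$ is continuous into $L^1(\lambda)$.
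\end{assumption}}

Assumption \ref{ass:atom} follows from the strict first-in-first-out condition of \cite{MW}. Assumption \ref{ass:lat} says that the flow entering an arc cannot be observed instantaneously. The delay $\delta$ may be as small as one wishes.

\subsection{Flowing function}
The map $\Phi$ of \eqref{eq:Phi} turns a supposed traffic into the flows that it would induce. By \eqref{eq:rho} we have $\sum_a\rho_{pa}\leq\rho_p$. Hence $\sum_{|p|=k}\rho_p\leq1$ for every $k$, and $\Phi_a$ has mass at most $nN$. The next lemma says that $\Phi$ acts with a delay.

\begin{lemma}\label{lem:delay}
Suppose that Assumptions \ref{ass:cont}, \ref{ass:caus} and \ref{ass:lat} hold. Let $T\geq0$, and let $\Y,\Y'$ be traffics with $\Y|_T=\Y'|_T$. Then $\Phi(\omega,\Y,x)|_{T+\delta}=\Phi(\omega,\Y',x)|_{T+\delta}$.
\end{lemma}

\begin{proof}
Fix $\theta$ and $p$ such that $t_p\leq T+\delta$ under one of the two traffics. By Assumption \ref{ass:caus}, the user enters each arc of $p$ by time $T$, and the exit time functions of the two traffics agree on $[0,T]$. By induction along $p$, the passage time $t_q$ is the same under $\Y$ and $\Y'$ for every prefix $q$ of $p$, including $p$. Since $(t_q-\delta)^+\leq T$, Assumption \ref{ass:lat} shows that the kernels $K_q$ are also the same. These are the only kernels that occur in $\rho_{pa}$. Thus the integrands in \eqref{eq:Phi} agree whenever $J\subseteq[0,T+\delta]$.
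\end{proof}

The part of this proof about passage times uses only Assumption \ref{ass:caus}. It shows that the watch and perfect online information satisfy Assumption \ref{ass:lat}.

\subsection{Flowing model}

\begin{lemma}\label{lem:load}
Under Assumptions \ref{ass:cont}--\ref{ass:lat}, every plan $x$ has a unique loading $\Y(\omega,x)$ in each scenario, and this loading is measurable in $\omega$. Its restrictions $\Y^k=\Y(\omega,x)|_{k\delta}$ are given by
\begin{equation}\label{eq:rec}
\Y^0=0,\qquad \Y^{k+1}=\Phi(\omega,\Y^k,x)|_{(k+1)\delta}.
\end{equation}
\end{lemma}

\begin{proof}
We omit $\omega$ and $x$, and prove by induction that \eqref{eq:rec} defines traffics such that
\begin{equation}\label{eq:Ek}
\Y^k=\Phi(\Y^k)|_{k\delta}.
\end{equation}
This is true for $k=0$, because $t_p=0$ forces $p=\emptyset$, and departure times have no atom.

Suppose it is true for $k$. We first check that $Y_a^{k+1}$ has no atom. Let $t\leq(k+1)\delta$, and consider the terms of the sum \eqref{eq:Phi} for $\Phi_a(\Y^k)(\{t\})$. The term $p=\emptyset$ is zero. If $p=qb$ and $t_p=t$, then $t_q$ belongs to
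\[
E=\{u\in[0,k\delta]:H_b(Y_b^k,u)=t\}.
\]
Since $\rho_{qba}\leq\rho_{qb}$, the term is at most $\Phi_b(\Y^k)(E)$. This equals $Y_b^k(E)$ by \eqref{eq:Ek}, which is zero by Assumption \ref{ass:atom}. So $\Y^{k+1}$ is a traffic. By \eqref{eq:Ek} again, $\Y^{k+1}|_{k\delta}=\Y^k$. Lemma \ref{lem:delay} then gives
\[
\Phi(\Y^{k+1})|_{(k+1)\delta}=\Phi(\Y^k)|_{(k+1)\delta}=\Y^{k+1},
\]
and the induction is complete.

The $\Y^k$ are thus the restrictions of a single traffic $\Y$. By Lemma \ref{lem:delay}, $\Phi(\Y)|_{(k+1)\delta}=\Y^{k+1}$ for all $k$, so $\Y$ is a loading. If $\Y'$ is any loading, then $\Y'|_0=0$, and the same lemma gives $\Y'|_{k\delta}=\Y^k$ by induction. Finally, \eqref{eq:rec} and Fubini's theorem show by induction that each $Y_a^k[0,t]$ is measurable in $\omega$.
\end{proof}

We now add Assumption \ref{ass:dens}. For $|p|=k$, put $L_p=\prod_{i<k}\ell_{p_i}(\theta,\omega,\Y,s_i)$, so that $\rho_p=\int x_pL_p\,d\lambda^k$. Changing one factor at a time gives
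\begin{equation}\label{eq:L}
\|L_p(\Y)-L_p(\Y')\|_{L^1(\lambda^k)}\leq\sum_{i<k}\|\ell_{p_i}(\Y)-\ell_{p_i}(\Y')\|_{L^1(\lambda)}.
\end{equation}
The loading of $x$ depends only on the class of $x$ in $\prod_{p\in\Pre}L^\infty(U\otimes\lambda^{|p|})$. Let $\X$ be the set of these classes.

\begin{claim}\label{cl:X}
$\X$ is nonempty, convex, compact and metrizable.
\end{claim}

\begin{proof}
A plan satisfies $x_\emptyset=1$ and $x_p\geq0$, with $x_p=0$ if $p$ is not a prefix of a route in $R(\theta)$. Whenever $p$ is a stage of $\theta$, it also satisfies
\[
\sum_{a\in A(\theta,p)}x_{pa}(\theta,s_0,\dots,s_{|p|})=x_p(\theta,s_0,\dots,s_{|p|-1}).
\]
Imposed almost everywhere, these conditions define a bounded, convex and weak-$*$ closed set. Conversely, take nonnegative Borel representatives of an element of this set. Choose $a\in A(\theta,p)$ with probability proportional to $x_{pa}$, or uniformly if these numbers all vanish. By induction on $|p|$, the plan of this policy equals $x$ almost everywhere.
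\end{proof}

\begin{proposition}\label{prop:cont}
Under Assumptions \ref{ass:cont}--\ref{ass:dens}, the map $x\mapsto\Y(\omega,x)$ is continuous on $\X$ for every $\omega$.
\end{proposition}

\begin{proof}
Fix $\omega$ and let $x^j\to x$. It is enough to prove that $\Y^k(x^j)\to\Y^k(x)$ for every $k$. This is clear for $k=0$; suppose it is true for $k$. Write $t_p^j$ and $L_p^j$ for the passage times and densities under the traffic $\Y^k(x^j)$. For a bounded continuous function $\varphi$,
\[
\int\varphi\,d\Phi_a(\omega,\Y^k(x^j),x^j)=\sum_{p:\,pa\in\Pre}\int x^j_{pa}\,\varphi(t^j_p)\,L^j_{pa}\,d(U\otimes\lambda^{|p|+1}).
\]
By Assumption \ref{ass:cont} and \eqref{eq:L}, for each $\theta$ the function $\varphi(t_p^j)L_{pa}^j$ converges in $L^1(\lambda^{|p|+1})$ to its value under $\Y^k(x)$. Its norm is at most $\|\varphi\|_\infty$, so it also converges in $L^1(U\otimes\lambda^{|p|+1})$. By Claim \ref{cl:pair}, the measures on the left converge weakly to $\Phi_a(\omega,\Y^k(x),x)$. This limit has no atom in $[0,(k+1)\delta]$, by Lemma \ref{lem:load}. The masses of $[0,t]$ therefore converge for all $t\leq(k+1)\delta$, which means that $\Y^{k+1}(x^j)\to\Y^{k+1}(x)$.
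\end{proof}

\section{Existence of an equilibrium}\label{sec:ex}

A sequence of maps $\omega\mapsto\Y(\omega)$ need not have a subsequence that converges almost surely. This is why we look for a fixed point among plans: by Proposition \ref{prop:cont}, weak convergence of plans forces the traffic to converge in every scenario. For $x\in\X$ and $r\in R$, define
\[
F_r^x(\theta,s)=\mathbf 1_{\{r\in R(\theta)\}}\int_\Omega c_r(\theta,\omega,\Y(\omega,x))\,L_r(\theta,\omega,\Y(\omega,x),s)\,P(d\omega).
\]
When the traffic is $\Y(\cdot,x)$, Fubini's theorem gives $C(\theta,z)=\sum_r\int z_rF_r^x\,d\lambda^{|r|}$ for every plan $z$ and every $\theta$ such that $\bar c(\theta,\cdot)$ is integrable.

\begin{lemma}\label{lem:F}
\textup{(a)} The map $x\mapsto F_r^x$ is continuous from $\X$ to $L^1(U\otimes\lambda^{|r|})$.

\textup{(b)} When the traffic is $\Y(\cdot,x)$, there is a plan $z^*$ such that, for almost every $\theta$, we have $C(\theta,z^*)\leq C(\theta,z)$ for all plans $z$.
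\end{lemma}

\begin{proof}
(a) Let $x^j\to x$. Then
\[
\|F_r^{x^j}-F_r^x\|_1\leq\iint\big\|(c_rL_r)(\Y(\omega,x^j))-(c_rL_r)(\Y(\omega,x))\big\|_{L^1(\lambda^{|r|})}\,dU\,dP.
\]
The integrand is at most $2\bar c$. It tends to zero by Proposition \ref{prop:cont}, Assumption \ref{ass:cost} and \eqref{eq:L}, so dominated convergence applies.

(b) Put $F_r=F_r^x$ for $r\in R(\theta)$. At the stages $p$ of $\theta$, define by backward induction
\[
F_p(\theta,s_0,\dots,s_{|p|-1})=\int\min_{a\in A(\theta,p)}F_{pa}(\theta,s_0,\dots,s_{|p|})\,\lambda(ds_{|p|}).
\]
Integrals that do not converge absolutely are given the value $0$. When $\bar c(\theta,\cdot)$ is integrable, this concerns only a null set of signals. Let $z^*$ be the plan of the Borel policy that always selects the first minimizing arc. Every plan satisfies $\sum_az_{pa}F_{pa}\geq z_p\min_aF_{pa}$, with equality for $z^*$. Integrating these inequalities from the last stages to the first gives $C(\theta,z)\geq F_\emptyset(\theta)=C(\theta,z^*)$.
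\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The function $(x,z)\mapsto\sum_r\int z_rF_r^x\,d(U\otimes\lambda^{|r|})$ is affine in $z$. It is continuous on $\X\times\X$ by Lemma \ref{lem:F}(a) and Claim \ref{cl:pair}. Let $B(x)$ be its set of minimizers in $z$. By Claim \ref{cl:X}, the correspondence $B$ has a closed graph and nonempty convex values, and Theorem \ref{thm:fg} provides a plan $x\in B(x)$. Let the traffic be $\Y(\cdot,x)$ and take $z^*$ from Lemma \ref{lem:F}(b). The function $C(\theta,x)-C(\theta,z^*)$ is nonnegative almost everywhere and has a nonpositive integral. It vanishes almost everywhere, so the assignment is an equilibrium.
\end{proof}

\section{Applications to networks of bottlenecks}\label{sec:app}

\subsection{Two-scenario instances}\label{subsec:two}
A \emph{Vickrey bottleneck} \cite{Vi,KS} with free-flow time $\tau_a\geq\delta$ and capacity $\nu_a\in(0,\infty]$ is defined by
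\begin{equation}\label{eq:vick}
H_a(Y,t)=\tau_a+\max_{0\leq u\leq t}\big(u+Y[u,t]/\nu_a\big).
\end{equation}
The maximum is the time at which the user leaves the queue, and its excess over $t$ is his \emph{wait}. The formula gives, for $t\leq t'$,
\begin{equation}\label{eq:q}
H_a(Y,t')-H_a(Y,t)\geq\frac{Y[t,t']}{\nu_a},\qquad
\frac{Y[0,t]}{\nu_a}\leq H_a(Y,t)-\tau_a\leq t+\frac{Y[0,t]}{\nu_a}.
\end{equation}
In particular, users leave the queue at rate at most $\nu_a$. An arc of infinite capacity simply shifts time. Assumptions \ref{ass:cont}--\ref{ass:atom} follow.

In a \emph{two-scenario instance}, the graph is acyclic, all arcs are of this kind, $R(\theta)$ is the set of all paths from the origin of $\theta$ to his destination, and costs are travel times. There are two equally likely scenarios, \emph{dry} and \emph{wet}. They differ only on some \emph{fragile} arcs, whose capacity is infinite when dry and finite when wet. Travel times are bounded, so Assumption \ref{ass:cost} holds. In our examples all flow rates are bounded, and infinite capacities could be replaced by large finite ones without changing any loading.

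We say that the signals are \emph{traffic-based} if $K_p$ is determined by $\theta$, the passage times along $p$, and the exit time functions of the arcs on $[0,(t_p-\delta)^+]$. The watch and perfect online information are traffic-based. Such signals reveal nothing before a fragile arc is congested.

\begin{lemma}\label{lem:calm}
Consider an assignment of a two-scenario instance with traffic-based signals. Let $t^*\in[0,\infty]$ be the infimum of the times at which some fragile arc has a positive wait in the wet scenario. If $t_p\leq t^*+\delta$ in one scenario, then the passage times along $p$ and the laws of the signals received along $p$ are the same in both scenarios.
\end{lemma}

\begin{proof}
Call $T$ \emph{calm} if every arc has the same exit time function on $[0,T]$ in both scenarios. Time $0$ is calm. If $T$ is calm, the induction in the proof of Lemma \ref{lem:delay} gives the conclusion for all $p$ with $t_p\leq T+\delta$. By \eqref{eq:Phi}, the two loadings then agree on $[0,T+\delta]$. So do the exit time functions of the arcs that are not fragile. Those of the fragile arcs agree up to $t^*$. Hence $\min(T+\delta,t^*)$ is calm, and by iteration so is every finite $T\leq t^*$.
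\end{proof}

A user is \emph{uninformed} if the signals that he receives before choosing have the same law in both scenarios. His choice is then independent of the scenario.

\subsection{Perfect online information}

\begin{proof}[Proof of Theorem \ref{thm:poi}]
Users leave $o$ for $d$ at rate $3$ during $[0,10]$, on the following network.
\[
\begin{array}{l|ccccc}
\text{arc}&a:o\to v&b:v\to w&e:o\to w&f:w\to d&g:o\to d\\ \hline
\text{free-flow time}&5&1&10&1&12\\
\text{dry capacity}&\infty&\infty&\infty&1&\infty\\
\text{wet capacity}&\infty&1/40&1/40&1&\infty
\end{array}
\]
The routes $abf$, $ef$ and $g$ have free-flow times $7$, $11$ and $12$. We show that somebody must congest $e$, and that the first users to do so are overtaken by those whom they have informed.

Suppose that there is a $\frac12$-equilibrium. By Lemma \ref{lem:calm}, the users who leave by time $t^*+\delta$ are uninformed. Those who leave later receive different reports in the two scenarios, and so know the scenario. We disregard null sets of users.

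\medskip\noindent\textbf{First step: $t^*<5$.}
Suppose that $t^*\geq5$, so that all users leaving in $[0,5]$ are uninformed. If one of them may take $abf$, then his expected travel time on it is at most $12.5$. His travel time when wet is then at most $25-7=18$, and his wait at $b$ is at most $11$. When wet, all these users leave the queue of $b$ during $[5,21]$. The mass that takes $abf$ during $[0,5]$ is therefore at most $16/40$, in both scenarios.

There is no wait at $e$ during $[0,1]$, so the mass that takes $ef$ during $[0,1]$ is at most $1/40$. Nobody else reaches $f$ by time $11$. For a user leaving in $[0,1]$, route $ef$ thus takes at most $11+17/40<11.5$ in both scenarios, and he does not take $g$. But these users have mass $3$, while the two other routes carry at most $17/40$ of them. This is a contradiction.

\medskip\noindent\textbf{Second step: the queue at $f$ in the dry scenario.}
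Let $W(t)$ be the wait at $f$ at time $t$ when dry, and put $t_0=t^*+\delta+6$. Suppose that $t\in(t_0,16]$ and $W(t)<7/2$. The user who leaves at $t-6$ knows that the day is dry. For him, $abf$ takes less than $10.5$ and the other routes take at least $11$, so he takes $abf$. Thus, on any subinterval of $(t_0,16]$ where $W<7/2$, the inflow rate of $f$ is at least $3$, and by \eqref{eq:q} the wait grows at rate at least $2$. Since $W$ is continuous and nonnegative, we get
\[
W(t)\geq 7/2\qquad\text{for all }t\in[t_0+7/4,16].
\]

\medskip\noindent\textbf{Third step.}
Nobody reaches $b$ before time $5$, and $t^*<5$. So, when wet, the wait at $e$ is zero at $t^*$ and positive at some time in $(t^*,t^*+\delta)$. A positive mass of users therefore takes $ef$ during $[t^*,t^*+\delta]$, and these users are uninformed. When dry, they reach $f$ during $[t^*+10,t^*+\delta+10]$, which is contained in $[t_0+7/4,16]$. Their expected travel time is at least $11+7/4>12.5$, whereas $g$ takes $12$. This contradiction proves the theorem.
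\end{proof}

\subsection{Watches with a singular error}

\begin{proposition}\label{prop:sing}
For every $\sigma\in(0,1]$ there is a two-scenario instance with the following property. Let $\delta\leq1$, and let the signals be traffic-based and include a watch whose error law $\mu$ has a singular part of mass $\sigma$. Then every assignment has gap at least $\sigma/300$.
\end{proposition}

\begin{proof}
Put $\eta=\sigma/100$. The network has six named arcs, of which $e$ and $b$ are fragile:
\[
\begin{array}{l|cccccc}
\text{arc}&a:o_1o_2&e:o_2v_1&k:v_1v_2&b:v_3d_2&g:v_4d_2&f:o_3v_5\\ \hline
\text{free-flow time}&1&1&1&1&1&1\\
\text{dry capacity}&\eta/3&\infty&1&\infty&\eta&\eta\\
\text{wet capacity}&\eta/3&1&1&\eta^2/5&\eta&\eta
\end{array}
\]
It also has seven arcs of infinite capacity:
\[
\begin{array}{l|ccccccc}
\text{arc}&o_1o_3&v_1d_1&v_5d_1&v_2v_3&v_2v_4&o_3v_4&v_5d_2\\ \hline
\text{free-flow time}&1&3&1&10&11&26&2/\eta-12
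\end{array}
\]
There are four groups of users. The last column lists all their paths.
\[
\begin{array}{c|l|l}
\text{group}&\text{departure rate at time }t&\text{routes}\\ \hline
1&\eta\text{ on }[0,1]&o_1o_2v_1d_1\ (\text{via }e),\quad o_1o_3v_5d_1\ (\text{via }f)\\
2&1\text{ on }[3,5]&o_2v_1v_2v_3d_2\ (\text{via }b),\quad o_2v_1v_2v_4d_2\ (\text{via }g)\\
3&8\eta\text{ on }[0,1]&o_3v_4d_2\ (\text{via }g),\quad o_3v_5d_2\ (\text{via }f)\\
4&t-3\text{ on }[4,7]&v_1v_2
\end{array}
\]

The idea is the following. If enough of group 1 goes via $e$, then part of group 2 learns that the day is dry and leaves $g$ for $b$. Anticipating this, group 3 leaves $f$ for $g$, and then group 1 prefers $f$. Otherwise all these preferences are reversed. Group 4 makes the delays of group 2 vary from user to user. This is needed because a singular measure can be equivalent to some of its translates.

\medskip\noindent\textbf{Facts valid for every assignment.}
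By \eqref{eq:vick}, a user of group 1 going via $e$ leaves the queue of $a$ by time $3$. So group 1 enters $e$ during $[1,4]$, at rate at most $\eta/3$, and there is no wait at $e$ before time $3$. Let $m\in[0,\eta/3]$ be the mass of group 1 that enters $e$ after time $3$ when wet. Group 2 enters $e$ at exactly its wet capacity. Hence the wet wait at $e$ never exceeds $m$, and it equals $m$ during $[4,5]$.

Group 2 thus enters $k$ during $[4,7]$, in the order of departure. Throughout this interval, group 4 alone saturates $k$. The user of group 2 who leaves at $h$ and enters $k$ at $t$ therefore reaches $v_2$ at time
\begin{equation}\label{eq:lens}
5+(h-3)+\frac{(t-3)^2-1}{2}\in[5,\,14.5].
\end{equation}
Nobody reaches $b$ before time $15$. It follows that $t^*\geq3$, and groups 1 and 3 are uninformed by Lemma \ref{lem:calm}. Let $m_1$ be the mass of group 1 that goes via $e$, and $m_3$ the mass of group 3 that goes via $f$.

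Group 3 enters $f$ during $[0,1]$, ahead of group 1, and leaves its queue by time $8$. It enters $g$ during $[26,27]$, behind all of group 2. Let $\beta(\omega)$ be the mass of group 2 that goes via $g$. By \eqref{eq:q}, the arrival time of any user of group 3 lies in
\begin{equation}\label{eq:three}
\Big[\frac2\eta-11,\ \frac2\eta-3\Big]\ \text{ via }f,\qquad
\Big[\frac{\beta(\omega)}\eta+1,\ \frac{\beta(\omega)}\eta+36\Big]\ \text{ via }g.
\end{equation}

Suppose now that the gap $\Gamma$ is less than $\eta/3$. We repeatedly use the following consequence of its definition: the uninformed users who take a route whose expected travel time exceeds that of their other route by at least $1$ have mass at most $\Gamma$.

\medskip\noindent\textbf{First case: $m>0$.}
The user of group 2 who leaves at $h\in[4,5]$ enters $k$ at $h+1$ when dry and at $h+1+m$ when wet. Let $\bar t(h)$ be the time at which he reaches $v_2$ when dry. By \eqref{eq:lens}, he reaches it at $\bar t(h)+\Delta(h)$ when wet, where
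\[
\Delta(h)=m(h-2)+m^2/2.
\]
Choose a Borel set $Z$ of Lebesgue measure zero with $\mu(Z)=\sigma$. By Fubini's theorem, $\int_\RR\mu(Z-y)\,dy=0$. Since $\Delta$ is affine and not constant, $\mu(Z-\Delta(h))=0$ for almost every $h$. For such an $h$, the watch at $v_2$ shows a value in $\bar t(h)+Z$ with probability $\sigma$ when dry, and with probability $0$ when wet.

Modify the policy so that these users go via $b$ on this event. When dry, the remaining time from $v_2$ is $11$ via $b$ and at least $12$ via $g$. Since the dry scenario has probability $1/2$, the mass that sees the event and goes via $g$ when dry is at most $2\Gamma<\eta$. Thus $\beta(\mathrm{dry})\leq2-\sigma+\eta=2-99\eta$, while $\beta(\mathrm{wet})\leq2$.

By \eqref{eq:three}, the expected arrival time of group 3 via $g$ is at most $2/\eta-13.5$, against at least $2/\eta-11$ via $f$. Hence $m_3\leq\Gamma<\eta$. Group 1 enters $f$ at a rate not exceeding its capacity, so its wait there is at most $m_3/\eta<1$. Its travel time is then at most $4$ via $f$ and at least $5$ via $e$. Hence $m_1\leq\Gamma<\eta/3$. By \eqref{eq:q}, everybody leaves the queue of $a$ by time $1+3m_1/\eta<2$, and enters $e$ before time $3$. This contradicts $m>0$.

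\medskip\noindent\textbf{Second case: $m=0$.}
There is never a wait at $e$, so $t^*\geq15$. By \eqref{eq:lens} and Lemma \ref{lem:calm}, group 2 is uninformed. Its arrival time via $g$ is at most $27+2/\eta$, by \eqref{eq:q}. Among its users who go via $b$, those whose expected arrival time is at least $28+2/\eta$ have mass at most $\Gamma<\eta$. When wet, the others arrive before time $56+4/\eta\leq5/\eta$, so their mass is at most $(\eta^2/5)(5/\eta)=\eta$. Thus $\beta\geq2-2\eta$ in both scenarios.

By \eqref{eq:three}, the arrival time of group 3 is at least $2/\eta-1$ via $g$ and at most $2/\eta-3$ via $f$. Hence $m_3\geq8\eta-\Gamma\geq7\eta$. A user of group 1 going via $f$ then leaves its queue at time $7$ at the earliest, and arrives at time $9$ at the earliest. Via $e$, he arrives by time $3+1+1+3=8$. Hence $m_1\geq\eta-\Gamma>2\eta/3$. But at most $2\eta/3$ can leave the queue of $a$ by time $2$, so a positive mass enters $e$ after time $3$. This contradicts $m=0$.

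\medskip
We conclude that $\Gamma\geq\eta/3=\sigma/300$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Suppose that (i) holds. The law of a reading is a translate of a fixed absolutely continuous law on a Euclidean space, by a vector that is continuous in $\Y$. Translation is continuous in $L^1$, so Assumption \ref{ass:dens} holds with $\lambda$ a standard Gaussian measure. Theorem \ref{thm:ex} gives (ii). Statement (iii) is a special case of (ii). Finally, Proposition \ref{prop:sing} gives the last assertion of the theorem, and shows that (iii) fails when (i) does.
\end{proof}

\subsection{Further results}
Perfect online information includes an exact watch. Proposition \ref{prop:sing} with $\sigma=1$ therefore gives an instance in which its gap is always at least $1/300$. Neither counterexample is cured by announcing in advance the result of a public lottery independent of the scenario, since the proofs apply to each result of the lottery.

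On the other hand, any blurring of these reports by private white noise restores existence. Give the user a watch with an absolutely continuous error and, for each arc $a$, the path
\[
u\longmapsto\int_0^{\min(u,(t_p-\delta)^+)}H_a(\omega,Y_a,t)\,dt+\varepsilon B_a(u),
\]
where $\varepsilon>0$ and the $B_a$ are independent Brownian motions, drawn anew at each stage. The drift is a continuous function of $\Y$ with values in $L^2(\RR_+)$. The Cameron--Martin formula then gives Assumption \ref{ass:dens}, and Theorem \ref{thm:ex} applies.

Theorem \ref{thm:ex} allows tolls, lateness penalties and risk aversion, through the costs $c_r$. It also lets a user postpone his departure by one of finitely many delays after seeing his signals, by means of arcs of constant travel time. It does not cover a continuous choice of departure time, nor queues that spill back onto other arcs.

\begin{thebibliography}{99}

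\bibitem{APL} R. Arnott, A. de Palma and R. Lindsey, Does providing information to drivers reduce traffic congestion?, \emph{Transportation Res. A} 25 (1991), 309--318.

\bibitem{Be} C. Bertucci, Mean field games with incomplete information, arXiv:2205.07703.

\bibitem{CCL} R. Cominetti, J. Correa and O. Larr\'e, Dynamic equilibria in fluid queueing networks, \emph{Oper. Res.} 63 (2015), 21--34.

\bibitem{Fan} K. Fan, Fixed-point and minimax theorems in locally convex topological linear spaces, \emph{Proc. Nat. Acad. Sci. USA} 38 (1952), 121--126.

\bibitem{Gao} S. Gao, \emph{Optimal adaptive routing and traffic assignment in stochastic time-dependent networks}, PhD thesis, MIT, 2005.

\bibitem{GC} S. Gao and I. Chabini, Optimal routing policy problems in stochastic time-dependent networks, \emph{Transportation Res. B} 40 (2006), 93--122.

\bibitem{GU} H. Gehlot and S. V. Ukkusuri, User equilibrium with a policy-based link transmission model for stochastic time-dependent traffic networks, arXiv:1811.02474.

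\bibitem{Gl} I. L. Glicksberg, A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points, \emph{Proc. Amer. Math. Soc.} 3 (1952), 170--174.

\bibitem{GHM} L. Graf, T. Harks and M. Markl, Stochastic prediction equilibrium for dynamic traffic assignment, arXiv:2409.12650.

\bibitem{GS} S. J. Grossman and J. E. Stiglitz, On the impossibility of informationally efficient markets, \emph{Amer. Econ. Rev.} 70 (1980), 393--408.

\bibitem{HFY} K. Han, T. L. Friesz and T. Yao, Existence of simultaneous route and departure choice dynamic user equilibrium, \emph{Transportation Res. B} 53 (2013), 17--30.

\bibitem{KS} R. Koch and M. Skutella, Nash equilibria and the price of anarchy for flows over time, \emph{Theory Comput. Syst.} 49 (2011), 71--97.

\bibitem{Kr} D. M. Kreps, A note on ``fulfilled expectations'' equilibria, \emph{J. Econ. Theory} 14 (1977), 32--43.

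\bibitem{MC} H. S. Mahmassani and G.-L. Chang, On boundedly rational user equilibrium in transportation systems, \emph{Transportation Sci.} 21 (1987), 89--99.

\bibitem{MW} F. Meunier and N. Wagner, Dynamic assignment: there is an equilibrium!, arXiv:0810.2486.

\bibitem{MiW} P. R. Milgrom and R. J. Weber, Distributional strategies for games with incomplete information, \emph{Math. Oper. Res.} 10 (1985), 619--632.

\bibitem{SZ} E. Shmaya and B. Ziliotto, Bayesian learning in mean field games, arXiv:2401.17696.

\bibitem{SXZ} P. E. Souganidis, R. Xu and T. Zariphopoulou, The microstructure of information through mean field learning interaction, arXiv:2611.10244.

\bibitem{UW} A. Unnikrishnan and S. T. Waller, User equilibrium with recourse, \emph{Netw. Spat. Econ.} 9 (2009), 575--593.

\bibitem{Vi} W. S. Vickrey, Congestion theory and transport investment, \emph{Amer. Econ. Rev.} 59 (1969), 251--260.

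\bibitem{vS} B. von Stengel, Efficient computation of behavior strategies, \emph{Games Econ. Behav.} 14 (1996), 220--246.

\bibitem{Xu} Y. W. Xu, J. H. Wu, M. Florian, P. Marcotte and D. L. Zhu, Advances in the continuous dynamic network loading problem, \emph{Transportation Sci.} 33 (1999), 341--353.

\bibitem{ZM} D. Zhu and P. Marcotte, On the existence of solutions to the dynamic user equilibrium problem, \emph{Transportation Sci.} 34 (2000), 402--414.

\end{thebibliography}

\end{document}
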